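\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[marginratio=1:1,height=584pt,width=430pt]{geometry}
\usepackage{enumitem}
\usepackage[linktocpage=true]{hyperref}
\setlist[enumerate]{label=$\mathrm{(\alph*)}$,leftmargin=9mm}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Hb{\mathbf{H}}
\def\M{\mathfrak{M}}
\def\Pf{\mathfrak{P}}
\def\X{\mathfrak{X}}
\def\Df{\mathfrak{D}}
\def\Ff{\mathfrak{F}}
\def\g{\mathfrak{g}}
\def\w{\mathfrak{w}}
\def\m{\mathfrak{m}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Vc{\mathcal{V}}
\def\oS{{\overline{S}}}
\def\Wc{W_\downarrow}
\def\Wn{W_\uparrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\RHom}{RHom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
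\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Punctual sheaves, COHAs and deformed $W_{1+\infty}$-algebras]{Punctual sheaves, COHAs and\\ deformed $W_{1+\infty}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}

\begin{abstract}
Mellit, Minets, Schiffmann and Vasserot identified the COHA of zero-dimensional sheaves on a smooth surface with pure cohomology, and its compactly supported version, with positive halves of deformed $W_{1+\infty}$-algebras. We give a short proof of this theorem which uses neither Hilbert schemes nor Fock spaces. The relations come from dimension estimates for sheaves supported at one point and from the blow-up of the diagonal. Spherical generation comes from an order of vanishing on the curvilinear locus, together with a PBW theorem which we prove directly. The presentation of the COHA is obtained for every smooth quasi-projective surface, pure or not, as conjectured by these authors.
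\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $S$ is a connected smooth quasi-projective surface over $\C$. Modifying sheaves on $S$ at finitely many points produces operators on the homology of their moduli spaces. The best known are those of Nakajima \cite{Nak} and Lehn \cite{Lehn} on Hilbert schemes. A common source for such operators is the cohomological Hall algebra (COHA) of zero-dimensional sheaves, defined for $\mathbb{A}^2$ in \cite{SV} and for all $S$ in \cite{KV}. Davison \cite{Dav} determined this algebra for $\mathbb{A}^2$. Mellit, Minets, Schiffmann and Vasserot \cite{MMSV} then found generators and relations whenever the cohomology of $S$ is pure, and conjectured that purity is not needed. This paper gives a short proof of their theorem, and removes the purity assumption from the presentation.

\subsection{Cohomological Hall algebras}
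Let $\M_n$ be the stack of sheaves of length $n$ on $S$, and let $\pi:\M_n\to\Sym^n(S)$ take a sheaf to its support cycle. Let $\Ac_n=\pi_*\mathbb{D}_{\M_n}$ be the derived direct image of the dualizing complex. The COHA and its compactly supported version are
$$\Hb_0(S)=\bigoplus_{n\geq0}H^*(\Sym^n(S),\Ac_n),\qquad
\Hb^c_0(S)=\bigoplus_{n\geq0}H^*_c(\Sym^n(S),\Ac_n),$$
with the product recalled in \S\ref{sec:Hall}. They are graded by the \emph{weight} $n$ and by the cohomological \emph{degree}. Thus the part of $\Hb_0(S)$ of weight $n$ and degree $i$ is the Borel-Moore homology group $H_{-i}(\M_n)$.

Let $\Vc$ be the vector bundle on $\M_n$ whose fiber at $E$ is the dual of $H^0(S,E)$, and put $u=c_1(\Vc)$. Since $\M_1=S\times B\mathbb{G}_m$, the weight one part of $\Hb_0(S)$ is spanned by the classes
$$t_n(\lambda)=\lambda u^n\cap[\M_1],\qquad n\geq0,\quad\lambda\in H^*(S).$$

\subsection{Deformed $W_{1+\infty}$-algebras}
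Write $c_1,c_2$ for the Chern classes of $S$, put $s_2=c_1^2-c_2$, and let $\Delta\in H^4(S\times S)$ be the class of the diagonal. Following \cite{MMSV}, let $W^+(S)$ be the algebra generated by elements $T_n(\lambda)$, $n\geq0$, linear in $\lambda\in H^*(S)$, with the relations
\begin{equation}\tag{R1}\label{R1}
[T_m(\lambda\mu),T_n(\nu)]=[T_m(\lambda),T_n(\mu\nu)],
\end{equation}
\begin{equation}\tag{R2}\label{R2}
\begin{split}
&[T_m(\lambda),T_{n+3}(\mu)]-3[T_{m+1}(\lambda),T_{n+2}(\mu)]+3[T_{m+2}(\lambda),T_{n+1}(\mu)]\\
&\quad-[T_{m+3}(\lambda),T_n(\mu)]-[T_m(\lambda),T_{n+1}(s_2\mu)]+[T_{m+1}(\lambda),T_n(s_2\mu)]\\
&\quad+\{T_m,T_n\}(c_1\Delta\lambda\mu)=0,
\end{split}
\end{equation}
\begin{equation}\tag{R3}\label{R3}
\sum_{w\in\mathfrak{S}_3}[T_{m_{w(3)}}(\lambda_3),[T_{m_{w(2)}}(\lambda_2),T_{m_{w(1)}+1}(\lambda_1)]]=0.
\end{equation}
Here $\{T_m,T_n\}$ is the linear map $\lambda\otimes\mu\mapsto\{T_m(\lambda),T_n(\mu)\}$, and the symmetric tensor $c_1\Delta\lambda\mu$ is the pushforward of $c_1\lambda\mu$ along the diagonal. The generator $T_n(\lambda)$ has weight $1$ and degree $2n-2+\deg\lambda$.

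When $S$ is pure, two further algebras $\Wn^+(S)$ and $\Wc^+(S)$ are defined in \cite{MMSV}. They are a quotient and a subalgebra of $W^+(\oS)$, for a smooth compactification $\oS$ of $S$. We recall them in \S\ref{sec:open}.

\subsection{Main results}

\begin{thmintro}\label{thmA}
For every $S$, the assignment $T_n(\lambda)\mapsto t_n(\lambda)$ extends to an isomorphism of graded algebras $\Theta_S:W^+(S)\to\Hb_0(S)$. Hence $\Hb_0(S)$ is generated in weight one.
\end{thmintro}

For surfaces which are not pure, this is part of a conjecture in \cite[\S9.1]{MMSV}. For pure surfaces we recover the main theorem of that paper in full.

\begin{thmintro}[{\cite[Theorem B]{MMSV}}]\label{thmB}
If $S$ has pure cohomology, then $\Wn^+(S)\simeq\Hb_0(S)$ and $\Wc^+(S)\simeq\Hb_0^c(S)$ as graded algebras.
\end{thmintro}

Open immersions, the extension by tautological classes and torus actions are treated in \S\ref{sec:comparison}. We do not discuss the double of $W^+(S)$ or its representations.

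\medskip

The proof in \cite{MMSV}, which is the only one we know for general surfaces, compares the two algebras through their actions on Hilbert schemes. It involves derived Hecke correspondences for sheaves of positive dimension, a double of $W^+(S)$ acting by vertex operators, the theorems of Nakajima and Lehn, and the generation of the cohomology of Hilbert schemes by tautological classes. It also imports the Hilbert series of $\Hb_0(S)$ and $\Hb_0^c(S)$ from \cite{KV} and \cite{DHSM2}. None of this is used below. From the theory of COHAs we take only the construction and the associativity of the product.

We work instead with the stack $\Pf_m$ of sheaves of length $m$ supported at one point. It has dimension $1$, and its top homology is spanned by one class $\theta_m$. The proof has three steps.
\begin{enumerate}[label=(\arabic*)]
\item The classes $\lambda u^k\cap\theta_m$ are PBW generators of $\Hb_0(S)$. It suffices to check this for sheaves supported on a small holomorphic disc, where the Jordan normal form applies.
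\item A commutator of classes from $\Pf_m$ and $\Pf_n$ comes from $\Pf_{m+n}$. This gives \eqref{R1}, and it gives \eqref{R3} because $\Pf_3$ is too small. Two more identities can be tested on curvilinear sheaves. One is \eqref{R2}, which becomes the projective bundle relation for the tangent bundle of $S$. The other is $[\theta_m,t_1(1)]=m\theta_{m+1}$, where $m$ appears as an order of vanishing. Thus $\Theta_S$ exists and is onto.
\item A short Lie algebra computation shows that $W^+(S)$ is no larger than $\Hb_0(S)$.
\end{enumerate}
After the preliminaries of \S\ref{sec:coha}, these steps occupy \S\ref{sec:PBW}, \S\ref{sec:comm} and \S\ref{sec:W}.

\medskip

Several ideas are borrowed. The classes $u^k\cap\theta_m$, the statement of the PBW theorem and the use of restriction to disjoint open sets as a coproduct are due to Kapranov and Vasserot \cite{KV}. Versions for complexes of sheaves are in \cite{DHSM2}. The stratification by Jordan type goes back to \cite{FF}, and zero-dimensional sheaves supported on a curve are studied in \cite{DPSSV}. Computing commutators by supports and dimensions is the method of \cite{Nak,Lehn}, and Proposition~\ref{prop:Lehn} is the counterpart on $\M_n$ of a formula of Lehn. Relations of the present kind between operators on smooth moduli spaces are proved in \cite{Neg,LS}. The latter paper also uses tautological classes to pass from the lowest relation to the others. The derivation $u\cap-$ and the vanishing of brackets for degree reasons play a central role in \cite{Dav}. Finally, Proposition~\ref{prop:Lie} is essentially the result of \cite[\S3.2]{MMSV}. Our proof is a shortened form of the one given there, and keeps its idea of applying powers of $\Ad_{T_0}$.

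\subsection{Notations}\leavevmode

\smallskip\noindent\textit{Stacks.}
Up to nilpotent and derived structure, which homology ignores, each stack below is the quotient of a variety, or of an analytic open subset of a variety, by a linear algebraic group.

\smallskip\noindent\textit{Borel-Moore homology.}
Coefficients are rational, and $H_*$ is Borel-Moore homology. We use the long exact sequence of a closed substack. If $\mathfrak{Y}$ has dimension $d$, then $H_i(\mathfrak{Y})=0$ for $i>2d$, and the components of dimension $d$ give a basis of $H_{2d}(\mathfrak{Y})$. If $\mathfrak{Y}$ is smooth, we identify $H_{2d-i}(\mathfrak{Y})$ with $H^i(\mathfrak{Y})$. A quasi-smooth morphism $q$ of relative dimension zero has a degree-preserving pullback $q^!$. It commutes with cap products, with open restriction and, in cartesian squares, with proper pushforward, see \cite{Khan}.

\smallskip\noindent\textit{Algebras.}
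The brackets $[-,-]$ and $\{-,-\}$, Lie algebras and symmetric algebras all follow the Koszul sign rule for the degree. We write $\Ad_a=[a,-]$. For a graded vector space $H$, let $L(H)$ be the direct sum of copies of $H$ indexed by the pairs $(m,k)$ with $m\geq1$, $k\geq0$. The element $\lambda$ of the copy $(m,k)$ is written $d_{m,k}(\lambda)$. It has weight $m$ and degree $2k-2+\deg\lambda$. If $H$ is finite-dimensional, then so is $\Sym L(H)$ in each weight and degree.

\section{COHA of zero-dimensional sheaves}\label{sec:coha}

\subsection{The Hall product}\label{sec:Hall}
Let $\M_{m,n}$ be the stack of exact sequences $0\to E''\to E\to E'\to0$ with $E'$, $E''$ of lengths $m$, $n$. Consider the maps
$$\M_m\times\M_n\xleftarrow{\ q\ }\M_{m,n}\xrightarrow{\ p\ }\M_{m+n},\qquad q=(E',E''),\quad p=E.$$
The map $p$ is proper and representable. With the derived structures, $q$ is the projection from the total space of $\RHom(E',E'')[1]$, so it is quasi-smooth of relative dimension zero. The Hall product is $p_*q^!$. It has the following properties by construction.
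\begin{enumerate}[label=(H\arabic*),leftmargin=11mm]
\item\label{H1} The operations $q^!$ and $p_*$ come from morphisms $q^*\mathbb{D}\to\mathbb{D}$ and $p_*\mathbb{D}\to\mathbb{D}$ of dualizing complexes. So the product comes from morphisms $\oplus_*(\Ac_m\boxtimes\Ac_n)\to\Ac_{m+n}$, where $\oplus$ is the addition of cycles. These also define the product of $\Hb_0^c(S)$. They are associative, see \cite[\S4]{KV} and, in this form, \cite{DHSM}.
\item\label{H2} Where $E'$ and $E''$ have disjoint supports, $\RHom(E',E'')$ vanishes. Over this open set $q$ is an isomorphism and $p$ is the direct sum map.
\item\label{H3} The bundle $p^*\Vc$ is an extension of the pullbacks of the bundles $\Vc$ on the two factors. By the projection formula, $u\cap-$ is a derivation. Likewise, a symmetric polynomial $f=\sum f_{l_1,\dots,l_n}u_1^{l_1}\cdots u_n^{l_n}$ in the Chern roots of $\Vc$ acts by
$$f\cap\big(t_{k_1}(\lambda_1)\cdots t_{k_n}(\lambda_n)\big)=\sum f_{l_1,\dots,l_n}\,t_{k_1+l_1}(\lambda_1)\cdots t_{k_n+l_n}(\lambda_n).$$
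\end{enumerate}

\subsection{Sheaves supported on a disc}
Let $(x,y)$ be \'etale coordinates centered at a point $z\in S$, identifying an analytic neighborhood of $z$ with $\{|x|,|y|<\varepsilon\}$. We call the subset $U=\{x=0\}$ of this neighborhood a \emph{disc}. A sheaf of length $n$ supported set-theoretically on $U$ is a conjugacy class of pairs of commuting $n\times n$ matrices $(x,y)$, with $x$ nilpotent and with the eigenvalues of $y$ of modulus $<\varepsilon$. We stratify $\pi^{-1}(\Sym^n(U))$ by the Jordan type of $x$.

\begin{lemma}\label{lem:Jordan}
Consider the stratum on which $x$ has $a_m$ blocks of size $m$, for each $m$.
\begin{enumerate}
\item It is smooth of dimension $0$, and its cohomology is $\bigotimes_mH^*(BGL_{a_m})$.
\item Its sheaves supported at $z$ form an irreducible stack of dimension $-\sum_ma_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the algebra of matrices commuting with a fixed $x$ of this type. The quotient of $A$ by its radical is $\prod_m\mathrm{Mat}_{a_m}(\C)$. The stratum is $\Omega/A^\times$, where $\Omega\subset A$ is defined by the bound on the eigenvalues. The set $\Omega$ is open and star-shaped, and $A^\times$ is homotopy equivalent to $\prod_mGL_{a_m}$. This proves (a). The sheaves in (b) correspond to the nilpotent $y\in A$. Nilpotency can be tested modulo the radical, and the nilpotent cone of $\mathrm{Mat}_a(\C)$ is irreducible of codimension $a$.
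\end{proof}

\subsection{Punctual classes}\label{sec:punctual}
A sheaf is \emph{curvilinear} if it is isomorphic to the structure sheaf of a finite subscheme whose local rings have the form $\C[x]/(x^k)$. This is an open condition, inherited by subsheaves and quotients. Let $E$ be curvilinear of length $n$ and supported at one point. Choose coordinates $(x,y)$ there such that $E$ is cyclic over $\C[x]$. A nearby sheaf, with a choice of generator over $\C[x]$, is uniquely of the form
\begin{equation}\label{eq:chart}
\C[x]/(f),\quad y\text{ acting by }g(x),\qquad f\text{ monic of degree }n,\quad\deg g<n.
\end{equation}
So the pairs $(f,g)$ form a smooth chart of $\M_n$ near $E$, of relative dimension $n$.

Let $\Pf_n\subset\M_n$ be the reduced closed substack of sheaves supported at one point, with its support map to $S$. Let $\Pf_n^\circ$ be its curvilinear locus.

\begin{lemma}\label{lem:punctual}
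The map $\Pf_n^\circ\to S$ is smooth of relative dimension $-1$. We have $H_i(\Pf_n)=0$ for $i>2$, and $H_2(\Pf_n)$ is spanned by the class $\theta_n$ of the closure of $\Pf_n^\circ$.
\end{lemma}

\begin{proof}
In the chart \eqref{eq:chart}, the substack $\Pf_n$ is given by $f=(x-x_1)^n$, and the support map is the submersion $(x_1,g)\mapsto(x_1,g(x_1))$. This proves the first claim. By Lemma~\ref{lem:Jordan}(b), each fiber of $\Pf_n\to S$ has one stratum of dimension $-1$, which is irreducible and curvilinear, and its other strata are smaller. Hence $\Pf_n^\circ$ has irreducible fibers, so it is irreducible of dimension $1$, and its complement has dimension at most $0$.
\end{proof}

For $\alpha\in H_*(\Pf_m)$ and $\lambda\in H^*(S)$, let $\alpha(\lambda)\in\Hb_0(S)$ be the pushforward of $\lambda\cap\alpha$. Put
$$\theta_{m,k}=u^k\cap\theta_m\in H_{2-2k}(\Pf_m).$$
Then $\theta_{1,k}(\lambda)=t_k(\lambda)$, and $\theta_{m,k}(\lambda)$ has the same weight and degree as $d_{m,k}(\lambda)$.

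\section{The PBW theorem}\label{sec:PBW}

\subsection{Supports}
Let $Z\subset S$ be a finite disjoint union of discs, and let $i$ denote the inclusions $\Sym^n(Z)\to\Sym^n(S)$. Put
$$\Hb(Z)=\bigoplus_nH^*(\Sym^n(Z),i^!\Ac_n)=\bigoplus_nH_{-*}\big(\pi^{-1}(\Sym^n(Z))\big).$$
By \ref{H1} this is an algebra, and restriction to a smaller union of discs is an algebra homomorphism. By \ref{H2}, the product of classes supported on different discs is their external product, in either order. So, as algebras,
\begin{equation}\label{eq:factor}
\Hb(U_1\sqcup\dots\sqcup U_r)=\Hb(U_1)\otimes\dots\otimes\Hb(U_r).
\end{equation}

Let $\delta_m:S\to\Sym^m(S)$ be the diagonal. By base change and adjunction, the class $\theta_{m,k}$ is the same thing as a morphism
\begin{equation}\label{eq:theta}
\delta_{m*}\Q_S[2-2k]\to\Ac_m.
\end{equation}
It induces $\lambda\mapsto\theta_{m,k}(\lambda)$ on cohomology. In the same way it defines $\theta_{m,k}(\lambda)\in\Hb_0^c(S)$ for $\lambda\in H_c^*(S)$, and $\theta_{m,k}(\lambda)\in\Hb(Z)$ for $\lambda\in H_Z^*(S)=H^*(Z,i^!\Q_S)$. The Thom classes $[U]$ of the discs of $Z$ have degree $2$ and form a basis of $H^*_Z(S)$. We order the pairs $(m,k)$ lexicographically.

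\begin{lemma}\label{lem:disc}
For a disc $U$, the ordered monomials in the elements $\theta_{m,k}([U])$ form a basis of $\Hb(U)$.
\end{lemma}

\begin{proof}
The element $\theta_{m,k}([U])$ has weight $m$ and degree $2k$. Since $H^*(BGL_a)\simeq\Sym^a(\Q[u])$, the monomials with $a_m$ factors of weight $m$, for each $m$, are counted by the Poincar\'e series of $\bigotimes_mH^*(BGL_{a_m})$. By Lemma~\ref{lem:Jordan}(a) and the long exact sequences, the dimension of $\Hb(U)$ in each weight and degree is at most the number of monomials. So it suffices to prove that the monomials are independent.

On the open stratum where $x$ is a single block of size $m$, the matrix $y$ is a polynomial in $x$. This stratum is therefore open in $\Pf_m^\circ\times_SU$. As $\Pf_m^\circ\to S$ is smooth, $\theta_{m,k}([U])$ restricts to the class $u^k$ on it. The cohomology of the stratum is $H^*(B\mathbb{G}_m)$, and scalars act nontrivially on $\det\Vc$, so $u^k\neq0$. Thus the elements $\theta_{m,k}([U])$ are nonzero. Having distinct bidegrees, they are linearly independent.

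Now suppose that there is a nontrivial relation between ordered monomials, and let $r$ be the largest number of factors in a monomial occurring in it. Choose disjoint discs $U_1,\dots,U_r\subset U$. Restriction to their union takes $\theta_{m,k}([U])$ to $\sum_j\theta_{m,k}([U_j])$. Project to the part of \eqref{eq:factor} which has positive weight in every factor. Monomials with fewer than $r$ factors go to zero, and the one with indices $(m_1,k_1),\dots,(m_r,k_r)$ goes to
$$\sum_{w\in\mathfrak{S}_r}\theta_{m_{w(1)},k_{w(1)}}([U_1])\otimes\dots\otimes\theta_{m_{w(r)},k_{w(r)}}([U_r]).$$
These tensors are independent by the previous paragraph, a contradiction.
\end{proof}

\subsection{From discs to surfaces}
Let $\mathbf{s}$ be a sequence $(m_1,k_1)\leq\dots\leq(m_r,k_r)$ with $\sum m_j=n$, and let $G_{\mathbf{s}}\subset\mathfrak{S}_r$ be its stabilizer. Consider the finite $G_{\mathbf{s}}$-invariant map
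$$\delta_{\mathbf{s}}:S^r\to\Sym^n(S),\qquad(z_1,\dots,z_r)\mapsto\textstyle\sum m_jz_j.$$
By \ref{H1}, the product of the morphisms \eqref{eq:theta} is a morphism $\delta_{\mathbf{s}*}\Q_{S^r}[\sum(2-2k_j)]\to\Ac_n$. Restrict it to the direct summand of $G_{\mathbf{s}}$-invariants, and take the sum over all $\mathbf{s}$. We get a morphism
$$\sigma_n:\Bc_n\to\Ac_n.$$
The sum is finite in each degree, so both complexes are bounded below with constructible cohomology sheaves.

Apply to $\bigoplus_n\sigma_n$ one of the functors $H^*$, $H^*_c$ or $H^*i^!$, and let $H$ be $H^*(S)$, $H_c^*(S)$ or $H_Z^*(S)$ accordingly. By the K\"unneth formula, we get a linear map $\sigma$ from $\Sym L(H)$ to $\Hb_0(S)$, $\Hb_0^c(S)$ or $\Hb(Z)$. It takes an ordered monomial $\prod_jd_{m_j,k_j}(\lambda_j)$ to the product $\prod_j\theta_{m_j,k_j}(\lambda_j)$, averaged with Koszul signs over the permutations of the factors by $G_{\mathbf{s}}$.

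\begin{theorem}\label{thm:PBW}
Each $\sigma_n$ is an isomorphism. Hence $\sigma$ gives isomorphisms of graded vector spaces
$$\Sym L(H^*(S))\simeq\Hb_0(S),\qquad\Sym L(H_c^*(S))\simeq\Hb_0^c(S),$$
and both algebras are generated by their elements $\theta_{m,k}(\lambda)$.
\end{theorem}

\begin{proof}
Let $\mathcal{C}$ be the cone of $\sigma_n$. By Lemma~\ref{lem:disc} and \eqref{eq:factor}, we have $H^*(\Sym^n(Z),i^!\mathcal{C})=0$ for every finite disjoint union of discs $Z$. Every point of $\Sym^n(Z)$ has a basis of neighborhoods which are connected components of sets $\Sym^n(Z')$, with $Z'\subset Z$ again such a union. Hence $i^!\mathcal{C}=0$. Every cycle lies in some $\Sym^n(Z)$, so all costalks of $\mathcal{C}$ vanish. The Verdier dual of $\mathcal{C}$ therefore has zero stalks, and $\mathcal{C}=0$.
\end{proof}

\section{Commutators of punctual classes}\label{sec:comm}

\subsection{Locality}
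Let $\X_{m,n}$ be the reduced stack of triples $(E,z_1,z_2)$ in $\M_{m+n}\times S\times S$ with $\pi(E)=mz_1+nz_2$. The projection $\rho:\X_{m,n}\to\M_{m+n}$ is finite. The locus $z_1=z_2$ is the image of a closed embedding $j:\Pf_{m+n}\to\X_{m,n}$. Taking direct sums identifies its complement with the locus $z_1\neq z_2$ in $\Pf_m\times\Pf_n$.

Put $\Ff'=q^{-1}(\Pf_m\times\Pf_n)$ and $\Ff''=q^{-1}(\Pf_n\times\Pf_m)$. The underlying reduced stacks are proper over $\X_{m,n}$. They parametrize respectively the subsheaves and the quotients of $E$ of length $n$ supported at $z_2$. Pulling back by $q^!$ and pushing forward, after exchanging the two factors in the case of $\Ff''$, we get $H^*(S\times S)$-linear maps
$$\xi',\xi'':H_*(\Pf_m\times\Pf_n)\to H_*(\X_{m,n}).$$
By base change, $\rho_*\xi'$ and $\rho_*\xi''$ compute the Hall product in the two orders. Thus, for $\alpha$ and $\beta$ of even degree,
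\begin{equation}\label{eq:xi}
[\alpha(\lambda),\beta(\mu)]=\rho_*\big((\lambda\otimes\mu)\cap(\xi'-\xi'')(\alpha\otimes\beta)\big).
\end{equation}
The same formula with $\xi'+\xi''$ gives $\{\alpha(\lambda),\beta(\mu)\}$.

\begin{lemma}\label{lem:local}
Let $\alpha\in H_{2a}(\Pf_m)$ and $\beta\in H_{2b}(\Pf_n)$. There is a class $\gamma\in H_{2a+2b}(\Pf_{m+n})$ such that $(\xi'-\xi'')(\alpha\otimes\beta)=j_*\gamma$. For all $\lambda,\mu\in H^*(S)$ we have
$$[\alpha(\lambda),\beta(\mu)]=\gamma(\lambda\mu).$$
\end{lemma}

\begin{proof}
By \ref{H2}, both $\xi'(\alpha\otimes\beta)$ and $\xi''(\alpha\otimes\beta)$ restrict to $\alpha\otimes\beta$ on the locus $z_1\neq z_2$. The long exact sequence yields $\gamma$. The formula follows from \eqref{eq:xi}, since $j^*(\lambda\otimes\mu)=\lambda\mu$.
\end{proof}

\subsection{The curvilinear locus}
Fix $m\geq1$. Let $\X^\circ\subset\X_{m,1}$ be the open substack where $E$ is curvilinear, and let $\Df=\Pf_{m+1}^\circ$ be the locus $z_1=z_2$ in it. At a point of $\X^\circ$, the sheaf $E$ has a unique subsheaf $K$ and a unique quotient $Q$ of length one supported at $z_2$. Let $u_1,u_2\in H^2(\Pf_m\times\Pf_1)$ be the classes $u$ of the two factors.

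\begin{lemma}\label{lem:curv}\leavevmode
\begin{enumerate}
\item The stack $\X^\circ$ is smooth of dimension $2$, and $\Df$ is a smooth divisor. There are morphisms $\kappa',\kappa'':\X^\circ\to\Pf_m^\circ\times\Pf_1$ given by $\kappa'=(E/K,K)$ and $\kappa''=(\ker(E\to Q),Q)$.
\item The class $\epsilon\in H^2(\X^\circ)$ of $\Df$ is nonzero, and $\kappa'^*u_2-\kappa''^*u_2=m\epsilon$.
\item For $h\in H^*(\Pf_m\times\Pf_1)$, the images of $h\cap(\theta_m\otimes\theta_1)$ under $\xi'$ and $\xi''$ restrict on $\X^\circ$ to $\kappa'^*h$ and $\kappa''^*h$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
In families, let $K$ be the subsheaf killed by the ideal of the graph of $z_2$, and $Q$ the quotient by this ideal. The complement of $\Df$ is open in the smooth stack $\Pf_m^\circ\times\Pf_1$, and there $K\to Q$ is an isomorphism. Near a point of $\Df$ we use \eqref{eq:chart}. It gives a chart of $\X^\circ$ with free coordinates $(x_1,x_2,g)$, in which
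\begin{equation}\label{eq:chart2}
f=(x-x_1)^m(x-x_2),\qquad z_1=(x_1,g(x_1)),\qquad z_2=(x_2,g(x_2)),
\end{equation}
and $\Df$ has equation $x_1=x_2$. Here $K$ is the line subbundle of $\C[x]/(f)$ spanned by $(x-x_1)^m$, and $Q=\C[x]/(x-x_2)$. This proves (a).

In this chart, the map of line bundles $K\to Q$ is multiplication by $(x_2-x_1)^m$. Hence
$$\kappa'^*u_2-\kappa''^*u_2=c_1(Q)-c_1(K)=m\epsilon.$$
To see that $\epsilon\neq0$, consider the Gysin sequence
$$H^1(\X^\circ)\to H^1(\X^\circ\setminus\Df)\to H^0(\Df)\to H^2(\X^\circ).$$
The complement of $\X^\circ\setminus\Df$ in $\Pf_m^\circ\times\Pf_1$ has codimension $2$. So every class in $H^1(\X^\circ\setminus\Df)$ extends to $\Pf_m^\circ\times\Pf_1$, and then to $\X^\circ$ by means of $\kappa'^*$. The first map is thus onto, and the last one is injective. This proves (b).

Over $\X^\circ$, the map $\Ff'_{\mathrm{red}}\to\X_{m,1}$ is bijective and has the section defined by $K$. So it is an isomorphism, which identifies $q$ with $\kappa'$. The class $q^!(\theta_m\otimes\theta_1)$ restricts to an element of $H_4(\X^\circ)=H^0(\X^\circ)$. This element is $1$ away from $\Df$ by \ref{H2}, hence everywhere. Taking the cap product with $h$ proves (c) for $\xi'$. The case of $\xi''$ is the same, with $Q$ in place of $K$.
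\end{proof}

\begin{proposition}\label{prop:Lehn}
We have $[\theta_m(\lambda),t_1(\mu)]=m\,\theta_{m+1}(\lambda\mu)$ for all $m\geq1$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:local} to $\theta_m$ and $\theta_{1,1}$. The class $\gamma$ lies in $H_2(\Pf_{m+1})$, so $\gamma=c\,\theta_{m+1}$ for some $c\in\Q$ by Lemma~\ref{lem:punctual}. Restrict the equality $j_*\gamma=(\xi'-\xi'')(\theta_m\otimes\theta_{1,1})$ to $\X^\circ$. By Lemma~\ref{lem:curv} we get $c\epsilon=m\epsilon$, whence $c=m$.
\end{proof}

\subsection{The relations}

\begin{proposition}\label{prop:rel}
The elements $t_n(\lambda)$ satisfy \eqref{R1}, \eqref{R2} and \eqref{R3}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}, the bracket $[t_m(\lambda),t_n(\mu)]$ depends on $\lambda$ and $\mu$ only through $\lambda\mu$. This is \eqref{R1}. Using the lemma twice, we find
$$[t_0(\lambda_3),[t_0(\lambda_2),t_1(\lambda_1)]]=\gamma(\lambda_3\lambda_2\lambda_1),\qquad\gamma\in H_4(\Pf_3).$$
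This group is zero by Lemma~\ref{lem:punctual}. Acting on this identity by the symmetrization of $u_1^{m_1}u_2^{m_2}u_3^{m_3}$, as in \ref{H3}, gives \eqref{R3}.

Let $R_{m,n}(\lambda,\mu)\in\Hb_0(S)$ be the left hand side of \eqref{R2}. By \eqref{R1} we have $[t_a(\lambda),t_b(\mu)]=-[t_b(\lambda),t_a(\mu)]$. As the tensor $c_1\Delta\lambda\mu$ is symmetric, it follows that $R_{m,n}=R_{n,m}$. Then \ref{H3} gives
$$2R_{m,n}=(u_1^mu_2^n+u_1^nu_2^m)\cap R_{0,0}.$$
So it suffices to prove that $R_{0,0}=0$. On the smooth stack $\Pf_1\times\Pf_1$, put $v=u_2-u_1$ and pull back $c_1,s_2$ from the second factor. By \eqref{eq:xi} we have $R_{0,0}(\lambda,\mu)=\rho_*((\lambda\otimes\mu)\cap\eta)$, where
$$\eta=(\xi'-\xi'')(v^3-s_2v)+(\xi'+\xi'')(c_1\Delta)\in H_{-2}(\X_{1,1}).$$
The complement of $\X^\circ$ in $\X_{1,1}$ consists of the sheaves $\mathcal{O}_z^{\oplus2}$. It is $S\times BGL_2$, of dimension $-2$, so its homology vanishes above degree $-4$. Hence it suffices to show that $\eta$ vanishes on $\X^\circ$.

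Put $\omega=\kappa''^*u_2-\kappa'^*u_1$. This is the difference of the classes $u$ of the length one quotients of $E$ at $z_2$ and at $z_1$. These quotients agree on $\Df$, so $\omega\epsilon=0$. Lemma~\ref{lem:curv}(b), applied at $z_2$ and symmetrically at $z_1$, gives $\kappa'^*v=\omega+\epsilon$ and $\kappa''^*v=\omega-\epsilon$. By Lemma~\ref{lem:curv}(c),
$$\eta|_{\X^\circ}=(\omega+\epsilon)^3-(\omega-\epsilon)^3-2s_2\epsilon+2c_1\Delta=2(\epsilon^3-s_2\epsilon+c_1\Delta).$$

In the chart \eqref{eq:chart2}, the ideal of the diagonal of $S\times S$ pulls back to $(x_1-x_2)$. So $\X^\circ$ maps to the blow-up $B$ of the diagonal, and $\Df$ is the pullback of the exceptional divisor $\ell:P\to B$. Here $P$ is the bundle of tangent lines of $S$. Let $\zeta$ be the first Chern class of its normal bundle $\mathcal{O}(-1)\subset T_S$. The key formula for blow-ups \cite[Proposition 6.7]{Ful} says that $\Delta$ pulls back to $\ell_*c_1(T_S/\mathcal{O}(-1))=\ell_*(c_1-\zeta)$. So $\epsilon^3-s_2\epsilon+c_1\Delta$ is the pullback of
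$$\ell_*\big(\zeta^2-s_2+c_1(c_1-\zeta)\big)=\ell_*(\zeta^2-c_1\zeta+c_2).$$
This class is zero, because $c_2=\zeta(c_1-\zeta)$ on $P$.
\end{proof}

\begin{remark}
Replacing $\Vc$ by its dual multiplies $t_n(\lambda)$ by $(-1)^n$. The only effect on the relations is to change the sign of the last term of \eqref{R2}. We chose $\Vc$ so as to obtain the sign used in \cite{MMSV}.
\end{remark}

\section{The size of the deformed $W$-algebra}\label{sec:W}

\subsection{The non-deformed case}
Let $\g=\bigoplus_{m\geq1}\g_m$ be the Lie algebra, graded by the weight, with generators $T_n(\lambda)$ and relations \eqref{R1}, \eqref{R3} and
\begin{equation}\label{eq:R20}
\sum_{a=0}^3(-1)^a\binom3a[T_{m+a}(\lambda),T_{n+3-a}(\mu)]=0.
\end{equation}
Let $\w$ be the space $L(H^*(S))$ with the Lie bracket
$$[d_{m,k}(\lambda),d_{n,l}(\mu)]=(kn-lm)\,d_{m+n,k+l-1}(\lambda\mu).$$
It is the tensor product of $H^*(S)$ with the span of the monomials $X^mY^k$, $m\geq1$, under the Poisson bracket for which $\{Y,X\}=X$.

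\begin{proposition}\label{prop:Lie}
The assignment $T_n(\lambda)\mapsto d_{1,n}(\lambda)$ defines an isomorphism $\g\to\w$.
\end{proposition}

\begin{proof}
The relations \eqref{R1} and \eqref{eq:R20} clearly hold in $\w$. So does \eqref{R3}, because the symmetrization of $(b-a-1)(2c-a-b)$ in $a,b,c$ is zero. Thus the map is well defined. Write $T_n=T_n(1)$ and $e=\Ad_{T_0}$. The cases of \eqref{R3} with indices $(0,0,0)$ and $(0,0,n)$ give
\begin{equation}\label{eq:Serre}
e^2T_1(\lambda)=0,\qquad[T_n(\lambda),[T_0,T_1]]\in\textstyle\sum_\mu[T_0(\mu),\g_2].
\end{equation}

\emph{Step 1: we have $eT_0(\lambda)=0$ and $\g_2=e\g_1$.} By \eqref{R1}, the space $\g_2$ is spanned by the elements $b_a=[T_a,T_{N-a}(\lambda)]$ with $0\leq a\leq N$. Fix $N$ and $\lambda$. By \eqref{eq:R20}, $b_a$ is a polynomial in $a$ of degree at most $2$, and $b_{N-a}=-b_a$ by \eqref{R1}. So $b_a=(N-2a)b$ for some $b\in\g_2$. This is zero if $N=0$, and a multiple of $b_0=eT_N(\lambda)$ otherwise.

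\emph{Step 2: we have $\g_{m+1}=e\g_m$ for all $m$.} Put $\m=\sum_{k\geq0}e^k\g_1$. It contains $\g_2$. By induction on $k$, an operator $D$ on $\g$ preserves $\m$ as soon as $D\g_1\subset\m$ and $[D,e]$ preserves $\m$. The relations allow a derivation $\partial$ of $\g$ with $\partial T_n(\lambda)=T_{n+1}(\lambda)$. We apply the criterion to the following operators, from left to right:
$$\begin{array}{c|cccc}
D&\Ad_{T_0(\mu)}&\Ad_{[T_1,T_0]}&\Ad_{T_1}&\partial\\ \hline
{[D,e]}&0&0&\Ad_{[T_1,T_0]}&\Ad_{T_1}
\end{array}$$
The two zeros come from Step 1 and \eqref{eq:Serre}. The inclusion $D\g_1\subset\m$ is clear except in the second column, where it follows from \eqref{eq:Serre} and the first column. So all four operators preserve $\m$. Since $\Ad_{T_{n+1}(\mu)}=[\partial,\Ad_{T_n(\mu)}]$, the space $\m$ is stable under bracket with every generator. Hence $\m=\g$.

\emph{Step 3: induction on the weight.} Suppose that $\g\to\w$ is bijective in weights at most $m$, and identify the two algebras in these weights. In $\w$ we have $e\,d_{m,k}(\lambda)=-k\,d_{m+1,k-1}(\lambda)$. So $e:\w_m\to\w_{m+1}$ is onto, and its kernel consists of the elements $d_{m,0}(\lambda)$. By Step 2, it remains to see that $b=e\,d_{m,0}(\lambda)$ vanishes in $\g_{m+1}$. For $m=1$ this is Step 1, and for $m=2$ it is \eqref{eq:Serre}. For $m\geq3$, apply $e$ to the following identities in weight $m$:
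$$[d_{m-2,1}(1),d_{2,0}(\lambda)]=2\,d_{m,0}(\lambda),\qquad[d_{1,1}(\lambda),d_{m-1,0}(1)]=(m-1)\,d_{m,0}(\lambda).$$
The action of $e$ in weights less than $m$ is known, and we get
$$-[d_{m-1,0}(1),d_{2,0}(\lambda)]=2b,\qquad-[d_{2,0}(\lambda),d_{m-1,0}(1)]=(m-1)b.$$
The sum of these equations is $0=(m+1)b$.
\end{proof}

\subsection{The deformed case}

\begin{corollary}\label{cor:bound}
In each weight and degree, the dimension of $W^+(S)$ is at most that of $\Sym L(H^*(S))$.
\end{corollary}

\begin{proof}
Let $F_N\subset W^+(S)$ be spanned by the words $T_{n_1}(\lambda_1)\cdots T_{n_r}(\lambda_r)$ with $\sum n_i\leq N$. This filtration respects the weight and the degree. The relations \eqref{R1} and \eqref{R3} are homogeneous in $\sum n_i$, and the leading part of \eqref{R2} is \eqref{eq:R20}. So the associated graded algebra is a quotient of the enveloping algebra of $\g\simeq\w$, which is isomorphic to $\Sym\w$ as a graded vector space.
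\end{proof}

\begin{remark}
One may also read the cubic relation of \cite{MMSV} as a sum over the permutations of the pairs $(m_i,\lambda_i)$, with Koszul signs. Our proof covers this reading too. In $\Hb_0(S)$ and in $\w$ a triple bracket depends only on $\lambda_3\lambda_2\lambda_1$, so the two readings agree there. In $\g$ we used \eqref{R3} only through \eqref{eq:Serre}, whose second part is again the case $(0,0,n)$. For the first part, all terms of the case $(0,0,0)$ with classes $\lambda,1,1$ are equal to $e^2T_1(\lambda)$, by \eqref{R1} and the equality $eT_0(\lambda)=0$.
\end{remark}

\section{Comparison of the algebras}\label{sec:comparison}

\subsection{Proof of Theorem \ref{thmA}}
The homomorphism $\Theta_S$ exists by Proposition~\ref{prop:rel}. Its image contains every $\theta_m(\lambda)$ by Proposition~\ref{prop:Lehn}. The image is stable under the derivation $u\cap-$, which takes $t_n(\lambda)$ to $t_{n+1}(\lambda)$. So it contains every $\theta_{m,k}(\lambda)$, and $\Theta_S$ is onto by Theorem~\ref{thm:PBW}. By the same theorem and Corollary~\ref{cor:bound}, in each weight and degree the dimension of the source is at most the finite dimension of the target. Hence $\Theta_S$ is bijective.\qed

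\subsection{Tautological classes}
Assume in this subsection that $S$ is projective. The algebra $W^{\geq}(S)$ of \cite[\S3.1]{MMSV} is obtained from $W^+(S)$ by adjoining a central element $\mathbf{c}$ and supercommuting elements $\psi_l(\mu)$, $l\geq0$, linear in $\mu\in H^*(S)$. The further relations are $\psi_0(\mu)=0$ for $\deg\mu<2$, and
$$[\psi_l(\mu),T_n(\lambda)]=l\,T_{l+n-1}(\mu\lambda).$$
Let $\mathcal{E}$ be the universal sheaf on $\M_n\times S$, and let $(-)_{2k}$ denote the component of degree $2k$. Put
$$\tau_l(\mu)=(-1)^{l-1}\,l!\int_S\big(\ch(\mathcal{E})\Td_S\big)_{2l+2}\,\mu\ \in\ H^*(\M_n).$$

\begin{lemma}\label{lem:taut}
The map $W^+(S)\to W^{\geq}(S)$ is injective. The isomorphism $\Theta_S$ takes $\Ad_{\psi_l(\mu)}$ to $\tau_l(\mu)\cap-$, and $\frac12\Ad_{\psi_2(1)}$ to $u\cap-$.
\end{lemma}

\begin{proof}
The Chern character is additive in exact sequences, so $\tau_l(\mu)\cap-$ is a derivation, as in \ref{H3}. On $\M_1\times S$ the Riemann-Roch theorem gives $\ch(\mathcal{E})\Td_S=\Delta\exp(-u)$. So $\tau_l(\mu)=l\,u^{l-1}\mu$ on $\M_1$. In particular $\tau_0(\mu)$ acts by zero on the generators, hence on $\Hb_0(S)$. It follows that $W^{\geq}(S)$ acts on $\Hb_0(S)$, with $T_n(\lambda)$ acting by left multiplication, $\psi_l(\mu)$ by $\tau_l(\mu)\cap-$ and $\mathbf{c}$ by zero. An element $a\in W^+(S)$ takes $1$ to $\Theta_S(a)$, which proves the injectivity. The other claims compare derivations which agree on the generators.
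\end{proof}

Thus $W^+(S)$ is the subalgebra of $W^{\geq}(S)$ generated by the $T_n(\lambda)$, which is how it is introduced in \cite{MMSV}. As in that paper, put
$$D_{1,0}(\lambda)=T_0(\lambda),\qquad D_{m+1,0}(\lambda)=\tfrac1m[T_1(1),D_{m,0}(\lambda)].$$
Proposition~\ref{prop:Lehn} gives
\begin{equation}\label{eq:D}
\Theta_S(D_{m,0}(\lambda))=(-1)^{m-1}\theta_m(\lambda).
\end{equation}

\subsection{Open surfaces}\label{sec:open}
Let $S$ have pure cohomology, and let $\iota:S\to\oS$ be a smooth projective compactification. By \cite[Corollaire 3.2.17]{Del}, purity means that $\iota^*:H^*(\oS)\to H^*(S)$ is onto. Dually, $H_c^*(S)$ embeds in $H^*(\oS)$ as an ideal.

\begin{definition}[{\cite[\S5.1]{MMSV}}]
For a graded ideal $I\subset H^*(\oS)$, consider the graded subalgebras of $W^+(\oS)$ which are preserved by all $\Ad_{\psi_l(\mu)}$, $\mu\in H^*(\oS)$, and contain all $D_{m,0}(\lambda)$, $\lambda\in I$. Let $\Wc^+(I)$ be their intersection. Put $\Wc^+(S)=\Wc^+(H^*_c(S))$. Let $\Wn^+(S)$ be the quotient of $W^+(\oS)$ by the two-sided ideal $\mathcal{I}$ generated by the elements of positive weight of $\Wc^+(\ker\iota^*)$.
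\end{definition}

\begin{proof}[Proof of Theorem \ref{thmB} for $\Hb_0(S)$]
Let $\mathcal{J}\subset W^+(\oS)$ be the two-sided ideal generated by the $T_n(\lambda)$ with $\lambda\in\ker\iota^*$. Since $T_n(\lambda)=(\frac12\Ad_{\psi_2(1)})^nD_{1,0}(\lambda)$, we have $\mathcal{J}\subset\mathcal{I}$. Conversely, $\Q+\mathcal{J}$ is one of the subalgebras in the definition of $\Wc^+(\ker\iota^*)$, so $\mathcal{I}\subset\mathcal{J}$. The classes $c_1,s_2,\Delta$ of $\oS$ restrict to those of $S$. Hence $\Wn^+(S)=W^+(\oS)/\mathcal{J}$ has the same presentation as $W^+(S)$, and Theorem~\ref{thmA} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} for $\Hb_0^c(S)$]
By \ref{H1}, extension by zero is an algebra homomorphism $\iota_!:\Hb_0^c(S)\to\Hb_0(\oS)$. The morphisms $\sigma_n$ for $\oS$ restrict to those for $S$. So Theorem~\ref{thm:PBW} identifies $\iota_!$ with the map $\Sym L(H_c^*(S))\to\Sym L(H^*(\oS))$. Hence $\iota_!$ is injective, and its image $A$ is generated by the $\theta_{m,k}(\lambda)$ with $\lambda\in H_c^*(S)$. These elements lie in $\Theta_{\oS}(\Wc^+(S))$ by \eqref{eq:D} and Lemma~\ref{lem:taut}.

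Conversely, the cap product with $\tau_l(\mu)$ comes from morphisms from the complexes $\Ac_n$ to their shifts, so it preserves $A$. By \eqref{eq:D} and Lemma~\ref{lem:taut} again, $\Theta_{\oS}^{-1}(A)$ is one of the subalgebras in the definition of $\Wc^+(S)$. Hence $\Theta_{\oS}(\Wc^+(S))=A\simeq\Hb_0^c(S)$.
\end{proof}

Both isomorphisms are induced by $\Theta_{\oS}$. So they commute with the restriction, respectively the extension by zero, attached to an open immersion of pure surfaces. By Lemma~\ref{lem:taut} they also match the derivations $\Ad_{\psi_l(\mu)}$ with the action of the tautological classes $\tau_l(\mu)$. They therefore extend to the semi-direct products with the ring of universal tautological classes which are considered in \cite{MMSV}.

\subsection{Torus actions}
Let a torus $\mathbf{T}$ act on a pure surface $S$, choose $\oS$ equivariantly, and put $\mathbf{R}=H^*(B\mathbf{T})$. The Leray spectral sequences over $B\mathbf{T}$ degenerate for weight reasons. So $H^*_{\mathbf{T}}(S)$, $H^*_{c,\mathbf{T}}(S)$ and $H^*_{\mathbf{T}}(\oS)$ are free $\mathbf{R}$-modules of finite rank which specialize to the ordinary groups. In particular, the K\"unneth formula holds over $\mathbf{R}$. By Nakayama's lemma, $\iota^*$ is onto and $H^*_{c,\mathbf{T}}(S)\to H^*_{\mathbf{T}}(\oS)$ is split injective.

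Theorems~\ref{thmA} and~\ref{thmB} then hold over $\mathbf{R}$, for the following reasons. The morphisms $\sigma_n$ are defined in the equivariant derived category, and they are invertible because they are so after forgetting the action. In \S\ref{sec:comm} all stacks, maps and bundles are equivariant, and the charts serve only to check smoothness and orders of vanishing. Equivariant homology agrees with ordinary homology in the top degree and vanishes above it, and the class $\epsilon$ remains nonzero. The arguments of \S\ref{sec:W} and of the present section are $\mathbf{R}$-linear, and all spaces remain finite-dimensional over $\Q$ in each weight and degree.

\end{document}
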